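\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[a4paper,text={140mm,215mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Weil}{\mathfrak{W}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Psh}[1]{\widehat{#1}}
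\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\title{\bf Level~$\epsilon$ over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
{\bf R\'esum\'e.}
Nous montrons que tout morphisme local entre topos de Grothendieck poss\`ede un niveau~$\epsilon$, et nous calculons ce niveau, relativement au petit topos, pour les gros topos de Zariski et \'etale d'un anneau quelconque.

{\bf Abstract.}
Marmolejo and Menni proved that the Weil topos is level~$\epsilon$, and also the largest subquality, of the Gaeta and Zariski toposes of $\mathbb{C}$. We show that every local geometric morphism between Grothendieck toposes has a level~$\epsilon$, whereas an unbounded pre-cohesive topos over sets may have none. We then calculate level~$\epsilon$, relative to the petit topos, for the gros Zariski and \'etale toposes of any ring. For a reduced ring it is the Weil topos. For a Noetherian ring it is cut out of the Weil topos by the associated primes of the nilradical, and it is the largest subquality exactly when the ring is a finite product of algebraically closed (respectively, perfect) fields.
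\end{quote}

\section{Introduction}

In Section~II of \cite{Lawvere91}, Lawvere takes the dimensions of a topos of spaces to be its levels, ``the subtoposes essential over the base'', and suggests that the infinitesimal spaces of algebraic geometry determine one of them. Marmolejo and Menni \cite{MM} made this precise in the language of \cite{Lawvere07}. A local geometric morphism $p:\calE\to\calS$, with adjoints $p^*\dashv p_*\dashv p^!$, has a canonical transformation $\phi:p^*\to p^!$. A {\em subquality} is a subtopos above the centre whose inverse image inverts $\phi$, and {\em level~$\epsilon$} is the largest essential subquality, provided that there is one.

Their main result \cite[Theorems~7.7 and~8.4]{MM} makes two assertions about the Gaeta and Zariski toposes of $\mathbb{C}$: level~$\epsilon$ is the Weil topos, and it is the largest of all subqualities. The two are proved together, by means of Hilbert's Nullstellensatz and a factorization argument credited there to Cornulier. As far as we know, neither the existence of level~$\epsilon$ in general nor its value over other kinds of ring has been determined. The later paper \cite{MM21} constructs a canonical quality type as a quotient, rather than a subtopos, of a pre-cohesive topos, and the calculations of levels in \cite{KRRZ,HKM} concern combinatorial presheaf toposes.

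We address both questions. The gros Zariski and \'etale toposes of a ring $R$ are local over the corresponding petit toposes. Since the base need not be $\Set$, we also consider {\em relative level~$\epsilon$}, the largest subquality that is essential {\em over the base}. It turns out to coincide with level~$\epsilon$ whenever $R$ is a Jacobson ring, for instance a finitely generated algebra over a field or over $\mathbb{Z}$. The results are the following.

\begin{enumerate}
\item Level~$\epsilon$ exists for every local morphism between Grothendieck toposes, but not for every pre-cohesive $\calE\to\Set$ (Theorems~\ref{ThmExists} and~\ref{ThmNone}).
\item For every ring $R$, the relative level~$\epsilon$ of either gros topos is given by the infinitely divisible pseudo-constants between Weil bundles (Theorem~\ref{ThmGeneral}). If $R$ is reduced, it is the Weil topos (Theorem~\ref{ThmReduced}). If $R$ is Noetherian, it is the topos of sheaves on the Weil bundles that are trivial at the associated primes of the nilradical (Theorem~\ref{ThmNoetherian}).
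\item For Noetherian $R$, this level is the largest subquality if and only if $R$ is a finite product of algebraically closed fields in the Zariski case, or of perfect fields in the \'etale case (Theorem~\ref{ThmLargest}).
\end{enumerate}

So the two assertions of \cite{MM} separate over a field that is not algebraically closed. In the Zariski topos the first holds and the second fails. In the Gaeta topos the opposite happens (Theorem~\ref{ThmGaeta}). In particular, level~$\epsilon$ cannot in general be found by calculating the largest subquality, and essentiality has to enter the argument. It does so through Lemma~\ref{LemAvoid}.

In Section~\ref{SecLevels} we collect what we need about levels, following Kelly and Lawvere \cite{KL}. Existence is discussed in Section~\ref{SecExistence} and presheaf toposes in Section~\ref{SecPresheaf}. In Section~\ref{SecGros} we construct levels of the gros toposes, among them the Weil level, which is shown in Section~\ref{SecBelow} to bound the essential subqualities. Level~$\epsilon$ is calculated in Section~\ref{SecEpsilon} and compared with the largest subquality in Section~\ref{SecLargest}.

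\section{Levels and least dense subobjects}
\label{SecLevels}

Except in Theorem~\ref{ThmNone}, all toposes are Grothendieck toposes. Our general reference is \cite{elephant}. Fix a local geometric morphism $p:\calE\to\calS$.

For a subtopos $j:\calE_j\to\calE$, a {\em $j$-equivalence} is a map inverted by $j^*$. A subtopos $k$ is above $j$ if and only if every $k$-dense mono is $j$-dense. The join of a family of subtoposes is the image of $\coprod_i\calE_i\to\calE$. So a map is an equivalence for the join if and only if it is one for each member of the family.

A {\em level} is a subtopos $l$ such that $l^*$ has a left adjoint $l_!$. The counit $l_!l^*X\to X$ is the {\em skeleton} of $X$, and $X$ is {\em skeletal} if its skeleton is invertible. This happens exactly when $\calE(X,-)$ inverts the $l$-equivalences, so skeletal objects are closed under colimits. We write $I_lX\subseteq X$, or just $IX$, for the image of the skeleton.

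\begin{lemma}\label{LemLeast}
For a level $l$, the subobject $IX$ is the least $l$-dense subobject of $X$. It is functorial in $X$, and $IIX=IX$. If a family $(X_i\to X)$ is jointly epic, then so is $(IX_i\to IX)$.
\end{lemma}
\begin{proof}
The skeleton is an $l$-equivalence, so its image is dense. Its domain is skeletal, so it factors through every dense subobject. Dense monos compose, so $IIX=IX$. The remaining claims hold because $l_!l^*$ is a colimit-preserving functor.
\end{proof}

Thus a subtopos $j$ is below $l$ if and only if $I_lX\to X$ is $j$-dense for all $X$ in a generating family. If $j$ is a level too, this means that $I_j\subseteq I_l$.

\begin{definition}
A level is {\em over $\calS$} if $X\times_{p^*B}p^*A$ is skeletal for every map $X\to p^*B$ with skeletal domain and every $A\to B$ in $\calS$.
\end{definition}

This is the condition for $l_!$ to be an $\calS$-indexed left adjoint. It holds for the centre, whose skeletal objects are those of the form $p^*A$. It holds for every level if $\calS=\Set$, because the pullback is then a coproduct of summands of $X$. If $l$ is over $\calS$, then $l_!l^*X\times p^*A\to X\times p^*A$ is an $l$-equivalence with skeletal domain, and therefore
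\begin{equation}\label{EqFrobenius}
I(X\times p^*A)=IX\times p^*A .
\end{equation}

Joins of levels are levels by \cite{KL}. We include a proof because we need to know the skeletal objects of a join.

\begin{lemma}\label{LemJoin}
The image $l$ of an essential geometric morphism $f:\calF\to\calE$ is a level, and its skeletal objects are the iterated colimits of objects of the form $f_!Y$. Consequently, both the levels and the levels over $\calS$ are closed under joins.
\end{lemma}
\begin{proof}
The functors $f^*$ and $l^*$ invert the same maps. Let $G=f_!f^*$ and let $\sigma X$ be the coequalizer of the canonical pair $GGX\rightrightarrows GX$. Since $f^*$ sends $GGX\rightrightarrows GX\to X$ to a split coequalizer, $\sigma X\to X$ is an $l$-equivalence. Each $\calE(f_!Y,-)$ inverts the $l$-equivalences, hence so does $\calE(\sigma X,-)$. It follows that
\[\calE(\sigma X,F)\cong\calE(\sigma X,l_*l^*F)\cong\calE_l(l^*X,l^*F).\]
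So $\sigma l_*\dashv l^*$ and $\sigma X\to X$ is the skeleton, which proves the first statement.

For a family of levels $l_i$, the morphism $\coprod_i\calE_i\to\calE$ is essential, with leftmost adjoint $(Y_i)\mapsto\coprod_i(l_i)_!Y_i$. So the join is a level whose skeletal objects are the iterated colimits of objects skeletal for some $l_i$. Pullback functors preserve colimits, so the join is over $\calS$ if each $l_i$ is.
\end{proof}

\section{The existence of level~$\epsilon$}
\label{SecExistence}

We use the description of subqualities given in the Introduction, which is Lemma~4.3 in \cite{MM}. For $X$ in $\calE$, the map $\phi_{p_*X}$ is the composite of the counit $p^*p_*X\to X$ and the unit $\eta:X\to p^!p_*X$. Let $PX\subseteq X$ be the pullback along $\eta$ of the image of $\phi_{p_*X}$.

\begin{lemma}\label{LemP}
If $j$ is a subquality then $PX\to X$ is $j$-dense for every $X$. In particular, $p_*X=0$ implies $j^*X=0$.
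\end{lemma}
\begin{proof}
The image of a $j$-equivalence is dense, and density is stable under pullback. If $p_*X=0$ then $PX=0$.
\end{proof}

\begin{theorem}[Existence of level~$\epsilon$]\label{ThmExists}
Every local morphism $p:\calE\to\calS$ between Grothendieck toposes has a largest subquality, a level~$\epsilon$, and a largest subquality among the levels over $\calS$.
\end{theorem}
\begin{proof}
The centre is a subquality and a level over $\calS$. The subtoposes of $\calE$ form a set, and the join of a non-empty family of subqualities is above the centre and inverts $\phi$. Now apply Lemma~\ref{LemJoin}.
\end{proof}

We call the last of these three subtoposes {\em relative level~$\epsilon$}. The theorem does not extend to elementary toposes, even if the base is $\Set$.

\begin{theorem}[A topos without level~$\epsilon$]\label{ThmNone}
There is an elementary topos $\calE$ with a pre-cohesive geometric morphism $\calE\to\Set$ that has no largest essential subquality.
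\end{theorem}
\begin{proof}
Let $\calC$ be the concrete category with objects $1$, $C_n$ and $D_n$, for $n\in\mathbb{N}$, whose underlying sets are $\{\bot\}$, $\{\bot,\top,a,b\}$ and $\{\bot,a,b\}$ respectively. Its maps are the identities, all constant maps with value $\bot$ or $\top$, and
\[g_n:C_n\to C_n,\qquad f_n,\ f_ng_n:C_n\to D_n .\]
Here $g_n$ exchanges $a$ and $b$ and fixes the rest, while $f_n$ sends $\top$ to $\bot$ and fixes the rest. The object $1$ is terminal and every object has a point, so $p:\Psh{\calC}\to\Set$ is pre-cohesive. We identify objects of $\calC$ with representables.

Let $\calE\subseteq\Psh{\calC}$ be the full subcategory of those $X$ such that $g_n$ acts trivially on $X(C_n)$ for all but finitely many $n$. It is closed under finite limits and contains all $p^*A$ and $p^!A$. It contains $\Omega$, because a non-maximal sieve on $C_n$ consists of constants $h$, and these satisfy $g_nh=h$. To see that it is closed under exponentials, suppose that $g_n$ acts trivially on $X$ and $Y$, and let $\alpha:C_n\times X\to Y$. Then $\alpha(g_nh,x)=\alpha(h,x)$. This is clear if $h$ is constant, and if $h\in\{1,g_n\}$ then
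\[\alpha(g_nh,x)=\alpha(hg_n,x\cdot g_n)=\alpha(h,x)\cdot g_n=\alpha(h,x).\]
So $g_n$ acts trivially on $Y^X$. Hence $\calE$ is a topos, its inclusion is logical, and the four adjoints restrict to a pre-cohesive $\calE\to\Set$.

The two toposes have the same local operators, with compatible sheaf reflections, and the same local operators determine subqualities. Every map of $\calC$ that is constant on points factors through $1$ or some $D_n$, and these are the objects with exactly one point. By \cite[Corollary~5.9]{MM}, the largest subquality $j$ is therefore the one determined by the full subcategory $\{1,D_0,D_1,\dots\}$. It is the join of the subqualities $j_n$ determined by $\{1,D_n\}$. Each $j_n$ is essential in $\calE$, since its skeleta in $\Psh{\calC}$ are colimits of copies of $1$ and $D_n$, and such colimits lie in $\calE$. So a level~$\epsilon$ of $\calE$ would have to be $j$.

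Suppose that $j$ is essential in $\calE$. Let $Z$ be the quotient of $\coprod_nD_n$ that identifies $f_n$ with $f_ng_n$ for each $n$. It lies in $\calE$ and agrees with $\coprod_nD_n$ at $1$ and at each $D_m$. So $Q=j_!j^*Z$ represents the functor $X\mapsto\prod_nX(D_n)$ on $\calE$. Let $(r_n)$ be the universal element, and choose $n$ such that $g_n$ acts trivially on $Q$. The representable $D_n$ is in $\calE$ and has a point, so there is a map $Q\to D_n$ sending $r_n$ to the identity. Then $r_n\cdot f_ng_n=r_n\cdot f_n$ gives $f_ng_n=f_n$, which is false.
\end{proof}

\section{Presheaf toposes and the Gaeta topos of a field}
\label{SecPresheaf}

Let $\calC$ be a small category with a terminal object. We do not assume that every object has a point. Call $f:Y\to X$ a {\em pseudo-constant} if $X$ has a point $x$ such that $fy=x$ for every point $y$ of $Y$. This agrees with \cite[Definition~5.5]{MM} when $Y$ has a point. Since $\phi_A$ at $Y$ is the diagonal $A\to A^{\calC(1,Y)}$, the sieve $PX$ consists of the pseudo-constants with codomain $X$.

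By Theorem~4.4 in \cite{KL}, the assignment $l\mapsto I_l$ is a bijection between the levels of $\Psh{\calC}$ and the idempotent two-sided ideals of $\calC$. Let $P^\infty$ be the union of all idempotent ideals that consist of pseudo-constants. It is again an idempotent ideal.

\begin{proposition}\label{PropPresheaf}
Level~$\epsilon$ of $\Psh{\calC}\to\Set$ is the level determined by $P^\infty$.
\end{proposition}
\begin{proof}
The ideal of an essential subquality is contained in $P^\infty$ by Lemma~\ref{LemP}. Conversely, $P^\infty$ contains the identity of $1$, so its level is above the centre. Restriction along a pseudo-constant sends every element of $p^!A$ into the image of $\phi_A$. Moreover, $\phi_A$ is injective at the codomain of any pseudo-constant, because that object has a point. So $\phi_A$ is locally surjective and locally injective for the topology determined by $P^\infty$.
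\end{proof}

The Gaeta topos of a field $k$ is $\Psh{\calC}$, where $\calC$ is the category of connected affine $k$-schemes of finite type. The Weil topos is the level determined by the spectra of the finite local $k$-algebras with residue field $k$.

\begin{theorem}[Level~$\epsilon$ of the Gaeta topos of a field]\label{ThmGaeta}
For every field $k$, level~$\epsilon$ of the Gaeta topos over $\Set$ is the largest subquality. Its ideal is generated by the pseudo-constants whose domain has a rational point. It is the Weil topos if and only if $k$ is algebraically closed.
\end{theorem}
\begin{proof}
Let $f:Y\to X$ be a pseudo-constant with value $x$, and assume that $Y(k)\neq\emptyset$. Choose generators of the algebra $\calO(X)$ that vanish at $x$, and let $f_1,\dots,f_r$ be their images in $\calO(Y)$. Choose also generators $y_1,\dots,y_s$ of $\calO(Y)$, and let $B=k[f_i,\,f_iy_j]\subseteq\calO(Y)$. Then $f$ factors in $\calC$ as $Y\to\Spec B\to X$. The first map is a pseudo-constant because the generators of $B$ vanish on $Y(k)$. The second is a pseudo-constant because $B[f_i^{-1}]=\calO(Y)[f_i^{-1}]$ has no rational points.

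So the ideal $Q$ in the statement is idempotent. It contains every composite of two pseudo-constants, and hence $Q=P^\infty$. By Lemma~\ref{LemP} and the transitivity of covers, these composites form dense sieves for any subquality. So every subquality is below level~$\epsilon$.

If $k$ is algebraically closed then the $f_i$ are nilpotent, so $f$ factors through the spectrum of the Weil algebra $k[f_1,\dots,f_r]$. As the identities of such spectra belong to $Q$, we recover the result of \cite{MM}. If $k'$ is a proper finite extension of $k$, then the curve $\Spec(k+t\,k'[t])$ has exactly one rational point. Its identity is in $Q$ but does not factor through a finite scheme.
\end{proof}

\section{Levels of the gros toposes of a ring}
\label{SecGros}

From now on $R$ is a commutative ring, $S=\Spec R$, and $\calD$ is the category of affine $S$-schemes of finite presentation. Let $\tau$ be the Zariski or the \'etale topology. A {\em $\tau$-map} is a map of $\calD$ that is a local isomorphism in the first case and \'etale in the second. Covers are jointly surjective families of $\tau$-maps. Let $\calU\subseteq\calD$ be the full subcategory of those $U$ such that $U\to S$ is a $\tau$-map. The gros and petit toposes are
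\[\calE=\Sh(\calD,\tau),\qquad\calS=\Sh(\calU,\tau).\]
Restriction is the direct image of a local morphism $p:\calE\to\calS$; see \cite{SGA4,JM}. We have $p^*U=U$ and $(p^!A)X=\calS(p_*X,A)$. The restriction of $p^*A$ to the petit topos of $X$ is the inverse image of $A$ along $X\to S$, and $\phi_A$ is bijective at the objects of $\calU$. Open subschemes of $X$ will be regarded as subobjects of $X$ in $\calE$.

We use two standard facts about \'etale maps \cite{Stacks}.
\begin{itemize}
\item[(E1)] If $v$ is \'etale and $a,b$ are maps with domain $Y$ such that $va=vb$, then the equalizer of $a$ and $b$ is an open subscheme of $Y$. In particular, $a=b$ if they agree on $Y_{\rm red}$.
\item[(E2)] Pullback along a closed immersion $U\to T$ with nilpotent ideal is an equivalence between $\tau$-maps into $T$ and $\tau$-maps into $U$.
\end{itemize}

\begin{definition}
A {\em Weil bundle} is an object of $\calD$ of the form $T=\Spec(A\oplus J)$, where $U=\Spec A$ is in $\calU$ and $A\oplus J$ is an augmented $A$-algebra whose augmentation ideal $J$ is nilpotent. We write $\pi:T\to U$ for the projection and $\iota:U\to T$ for the zero section.
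\end{definition}

No flatness is required. By (E2), every $\tau$-map into $T$ is of the form $T\times_UU'\to T$, so its domain is again a Weil bundle. Also by (E2), restriction along $\iota$ is bijective on any sheaf in the image of $p^*$. Hence {\em $\phi$ is injective at Weil bundles}.

\begin{definition}
A {\em local section} of $X$ is a map $U\to X$ with $U$ in $\calU$. A map of $\calD$ is a {\em constant} if it factors through an object of $\calU$. A map $f$ is a {\em pseudo-constant} if $p_*f=p_*c$ for some parallel constant $c$; that is, if $f$ and $c$ agree on all local sections.
\end{definition}

Pseudo-constants form an ideal. We say that a map has a property {\em locally} if its restrictions to the members of some $\tau$-cover of its domain have that property.

\begin{lemma}\label{LemPseudo}
Let $f:Y\to X$ be a map in $\calD$.
\begin{enumerate}
\item If $f$ factors through $PX$, then it is locally a pseudo-constant.
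\item If $f$ is a pseudo-constant, then $fu=fu'$ for all local sections $u,u':V\to Y$ that agree on $V_{\rm red}$. The converse holds if $Y$ is a Weil bundle.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The object $p^*p_*X$ is covered by objects of $\calU$. So, locally, $\eta f=\eta c$ for a constant $c$. As $p_*\eta$ is invertible, $p_*f=p_*c$.

2. Constants have the stated property by (E1), so pseudo-constants do. If $Y$ is a Weil bundle, then $u$ and $\iota\pi u$ agree on $V_{\rm red}$, so the property implies that $p_*f=p_*(f\iota\pi)$.
\end{proof}

A {\em $\tau$-ideal} is an ideal $I$ of $\calD$ that contains every map that is locally in $I$. Equivalently, it is a subfunctor $X\mapsto IX$ of the Yoneda embedding $\calD\to\calE$. So every level $l$ has a $\tau$-ideal $I_l$. A class $K$ of maps generates the $\tau$-ideal $\gen{K}$ of the maps that locally factor through a member of $K$. The ideal of the centre is generated by the identities of the objects of $\calU$.

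\begin{definition}
A class of maps is {\em divisible} if each member is locally a composite of two members. A $\tau$-ideal $I$ is {\em stable} if $IX'=IX\times_XX'$ for every $\tau$-map $X'\to X$.
\end{definition}

The next result adapts to sheaves one direction of the Kelly--Lawvere correspondence.

\begin{proposition}\label{PropIdeal}
Every stable and divisible $\tau$-ideal $I$ is the ideal of a level over $\calS$.
\end{proposition}
\begin{proof}
Declare a sieve on $X$ to be covering if every member of $I$ with codomain $X$ is locally in it. These sieves include the $\tau$-covers and are stable under pullback. To prove transitivity, let $\Sigma$ be covering and write a member of $I$ locally as $gh$ with $g,h\in I$. Cover the domain of $g$ so that the restrictions of $g$ lie in $\Sigma$. By stability, the corresponding pullbacks of $h$ lie in $I$. So every member of $I$ with codomain $X$ is locally of the form $gh$ with $g\in\Sigma$ and $h\in I$, and transitivity follows. We obtain a subtopos $l$ of $\calE$ for which $IX$ is the least dense subobject of $X$.

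For $F$ in $\calE$ put $F^+X=\calE(IX,F)$. If $(X_i\to X)$ is a $\tau$-cover then, by stability, $IX$ is the coequalizer of $\coprod I(X_i\times_XX_j)\rightrightarrows\coprod IX_i$. So $F^+$ is in $\calE$. The functor $(-)^+$ has the left adjoint $LF=\colim_{X\to F}IX$, and $LX=IX$ for representable $X$.

The canonical map $F\to F^+$ is an $l$-equivalence. Indeed, the restriction of $\alpha\in F^+X$ along $g\in I$ comes from $\alpha(g)$, and two elements with the same image agree along all members of $I$. Divisibility implies that $F^+$ is $l$-separated. If $F$ is separated, then it is dense in $l_*l^*F$, so every map $X\to l_*l^*F$ carries $IX$ into $F$; hence $F^+\cong l_*l^*F$. Altogether $l_*l^*\cong(-)^{++}$. This functor has the left adjoint $LL$, so $l$ is a level with skeleton $LLF\to F$.

To show that $l$ is over $\calS$ it is enough to show that the canonical map
\[L(F\times_{p^*B}p^*A)\to LF\times_{p^*B}p^*A\]
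is always invertible. Both sides preserve colimits in $F\in\calE/p^*B$. So we may assume that $F=X$ is representable and that $X\to p^*B$ factors through some $U$ in $\calU$. After pulling back $A$, we may assume that $B=U$. Both sides also preserve colimits in $A\in\calS/U$, so we may assume that $A=U'$ is in $\calU$. The claim is then stability for $X\times_UU'\to X$.
\end{proof}

For instance, let $\calB\subseteq\calD$ be a full subcategory that contains the domain of every $\tau$-map into one of its objects. The $\tau$-ideal generated by the identities of $\calB$ is stable and divisible. In the resulting topology $\calB$ is dense, and its objects have only their $\tau$-covers. So, by the Comparison Lemma, the level is $\Sh(\calB,\tau)$ and its inverse image is restriction.

The level obtained in this way from the Weil bundles is the {\em Weil level} $\Weil$. If $R$ is a field and $\tau$ is the Zariski topology, then $\calS=\Set$ and Weil bundles are finite sums of spectra of Weil algebras, so $\Weil$ is the usual Weil topos.

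\section{Essential subqualities are below the Weil level}
\label{SecBelow}

We begin with two properties of levels.

\begin{lemma}\label{LemFactor}
Let $I$ be the ideal of a level and let $K$ be an ideal of $\calD$ such that every member of $I$ is locally in $K$. Then, for each $n\geq1$, every member of $I$ is locally a composite of $n$ members of $I\cap K$.
\end{lemma}
\begin{proof}
The maps $g:Z\to X$ in $I\cap K$ cover $IX$. By Lemma~\ref{LemLeast}, the induced maps $IZ\to IIX=IX$ are jointly epic. So every member of $I$ is locally of the form $gh$ with $g\in I\cap K$ and $h\in I$. Now apply induction to $h$.
\end{proof}

\begin{lemma}\label{LemAvoid}
Let $l$ be a level with ideal $I$, and assume that $l$ is over $\calS$ or that $R$ is Jacobson. If $V$ is an open subscheme of $X$ with $l^*V=0$, then $h^{-1}V=\emptyset$ for every $h:Y\to X$ in $I$.
\end{lemma}
\begin{proof}
We have $IV=0$. Suppose that $h^{-1}V$ is not empty.

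If $R$ is Jacobson, then $h^{-1}V$ contains a closed point $y$ of $Y$, and $x=h(y)$ is closed in $X$. So $X$ is covered by $V$ and $X\setminus\{x\}$, and Lemma~\ref{LemLeast} gives $IX\subseteq X\setminus\{x\}$. This is absurd, because $h$ factors through $IX$.

If $l$ is over $\calS$, choose $y\in h^{-1}V$ closed in its fibre, say over $\pp\in S$. Then $x=h(y)$ is also closed in its fibre. Let $Z$ be the closure of $x$ in $X$. The reduced closed subscheme $Z\setminus V$ lies over $\Spec(R/\pp)$ and has empty generic fibre, so some $a\in R\setminus\pp$ vanishes on it. Let $U=\Spec R[a^{-1}]$. Then $X\times U$ is covered by $V\times U$ and $(X\setminus Z)\times U$. By \eqref{EqFrobenius} and Lemma~\ref{LemLeast},
\[IX\times U=I(X\times U)\subseteq(X\setminus Z)\times U.\]
This is absurd, because $y$ lies over $U$ and $h(y)\in Z$.
\end{proof}

Without the Nullstellensatz, a pseudo-constant need not factor through a Weil bundle. The obstruction, however, is an open subscheme of the kind just considered.

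\begin{lemma}\label{LemObstruction}
For every pseudo-constant $g:Z\to X$ there is an open subscheme $V\subseteq Z$ with $p_*V=0$ such that $gh$ factors through a Weil bundle for every $h:Y\to Z$ with $h^{-1}V=\emptyset$.
\end{lemma}
\begin{proof}
Let $p_*g=p_*(uq)$, where $q:Z\to U$, $u:U\to X$ and $U$ is in $\calU$. Let $V$ be the complement of the equalizer of $g$ and $uq$. Every local section of $Z$ factors through the equalizer, so $p_*V=0$.

If $h^{-1}V=\emptyset$, then $gh$ and $uqh$ agree on $Y_{\rm red}$. Let $J$ be the ideal of the section $(u,1):U\to X\times U$. It is finitely generated, and its elements pull back to nilpotents along $(gh,qh):Y\to X\times U$. So this map factors through the Weil bundle $\Spec(\calO(X\times U)/J^n)$ for some $n\geq 1$.
\end{proof}

\begin{proposition}\label{PropBelow}
Let $l$ be an essential subquality, and assume that $l$ is over $\calS$ or that $R$ is Jacobson. Then every member of $I_l$ is, locally, a pseudo-constant that factors through a Weil bundle. In particular, $l$ is below $\Weil$.
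\end{proposition}
\begin{proof}
By Lemmas~\ref{LemP} and~\ref{LemPseudo}, the members of $I_l$ are locally pseudo-constants. By Lemma~\ref{LemFactor}, they are locally of the form $gh$ with $g$ a pseudo-constant and $h\in I_l$. Take $V$ as in Lemma~\ref{LemObstruction}. Then $l^*V=0$ by Lemma~\ref{LemP}, so $h^{-1}V=\emptyset$ by Lemma~\ref{LemAvoid}. Hence $gh$ factors through a Weil bundle.
\end{proof}

\begin{remark}\label{RemDVR}
One of the two hypotheses is needed. Let $\tau$ be the Zariski topology, $R=\mathbb{Z}_{(2)}$ and $X=\Spec R[w]/(w^3-2w)$. As $X$ is local, evaluation at $X$ is the inverse image of an essential point of $\calE$. It inverts $\phi_A$, because $p_*X=1$ and both sides evaluate to $A(S)$. By Lemma~\ref{LemJoin}, the join of its image with the centre is an essential subquality, and the ideal of this level contains the identity of $X$. That identity does not factor through a Weil bundle, since $\mathbb{Q}(\sqrt2)$ is a residue field of $X$.
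\end{remark}

\section{Level~$\epsilon$ of the gros toposes of a ring}
\label{SecEpsilon}

The Weil level itself need not be a subquality, because nilpotents of $R$ may give a Weil bundle many sections.

\begin{definition}
Let $K_\infty$ be the union of all divisible classes of pseudo-constants between Weil bundles. Its members are the {\em infinitely divisible} pseudo-constants.
\end{definition}

The class $K_\infty$ is itself divisible, and it contains the identity of every object of $\calU$.

\begin{lemma}\label{LemStable}
The $\tau$-ideal $\gen{K_\infty}$ is stable and divisible.
\end{lemma}
\begin{proof}
Divisibility is inherited from $K_\infty$. Let $K'$ be the class of maps $k':T_1'\to T_2'$ such that $v_2k'=kv_1$ for some $k:T_1\to T_2$ in $K_\infty$ and some $\tau$-maps $v_i:T_i'\to T_i$. The $T_i'$ are Weil bundles. If two local sections $u,u'$ of $T_1'$ agree on the reduced subscheme, then $v_2k'u=v_2k'u'$ by Lemma~\ref{LemPseudo}, and so $k'u=k'u'$ by (E1). Hence $k'$ is a pseudo-constant. A local factorization of $k$ in $K_\infty$, through $T$ say, induces a local factorization of $k'$ in $K'$ through $T\times_{T_2}T_2'$. So $K'$ is divisible, and $K'\subseteq K_\infty$.

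Now let $v:X'\to X$ be a $\tau$-map and suppose that $vf$ factors through $k:T_1\to T_2$ in $K_\infty$. Then $f$ factors through $T_1\times_XX'\to T_2\times_XX'$, which is in $K'$. This proves stability.
\end{proof}

\begin{theorem}[Level~$\epsilon$ over an arbitrary ring]\label{ThmGeneral}
For every ring $R$, the relative level~$\epsilon$ of the gros Zariski or \'etale topos of $R$ is the level with ideal $\gen{K_\infty}$. If $R$ is Jacobson, then it is also level~$\epsilon$.
\end{theorem}
\begin{proof}
By Lemma~\ref{LemStable} and Proposition~\ref{PropIdeal}, $\gen{K_\infty}$ is the ideal of a level over $\calS$, and this level is above the centre. A pseudo-constant acts on $p^!A$ in the same way as a constant, and $\phi_A$ is bijective at objects of $\calU$. So restriction along a member of $K_\infty$ sends $p^!A$ into the image of $\phi_A$. Also, $\phi_A$ is injective at Weil bundles. Hence $\phi_A$ is locally surjective and locally injective for the topology of this level, which is therefore a subquality.

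Let $l$ be an essential subquality, and assume that $l$ is over $\calS$ or that $R$ is Jacobson. Let $K$ be the class of pseudo-constants between Weil bundles that belong to $I_l$. By Proposition~\ref{PropBelow} and Lemma~\ref{LemFactor}, any $f\in I_l$ is locally a composite $f_1f_2f_3$ of pseudo-constants in $I_l$, each of which has a factorization $f_i=b_ia_i$ through a Weil bundle. We have
\[f_1f_2f_3=b_1(a_1f_2b_3)a_3=(f_1b_2)(a_2f_3).\]
The middle expression shows that $I_l\subseteq\gen{K}$. The last one, applied to $f\in K$, shows that $K$ is divisible. So $I_l\subseteq\gen{K_\infty}$.
\end{proof}

For reduced or Noetherian rings the description can be made explicit. Borrowing an adjective from \cite{MM}, call a Weil bundle {\em little} if all its local sections factor through the zero section. By Lemma~\ref{LemPseudo}, this means that its identity is a pseudo-constant. That identity then belongs to $K_\infty$. The domain of a $\tau$-map into a little Weil bundle is little, so little Weil bundles determine a level as at the end of Section~\ref{SecGros}.

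\begin{theorem}[Level~$\epsilon$ over a reduced ring]\label{ThmReduced}
If $R$ is reduced, then relative level~$\epsilon$ is the Weil level. In particular, $\Weil$ is level~$\epsilon$ of the gros Zariski and \'etale toposes of every field, and of every reduced Jacobson ring.
\end{theorem}
\begin{proof}
The objects of $\calU$ are reduced, so every Weil bundle is little. Hence $\gen{K_\infty}$ is the ideal of $\Weil$.
\end{proof}

In the presence of nilpotents, pseudo-constants contract at the associated primes of the nilradical. The infinitely divisible ones are therefore trivial there.

\begin{lemma}\label{LemKrull}
Let $R$ be Noetherian, let $T=\Spec(A\oplus J)$ be a Weil bundle and let $\pp\in\Ass_A(\Nil A)$. Assume that $f:T\to X$ is, for every $n$, locally a composite of $n$ pseudo-constants. Then, for every $x\in\calO(X)$, the component of $f^*x$ in $J$ vanishes in $J_\pp$.
\end{lemma}
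\begin{proof}
Let $z$ be that component, let $W=A\oplus J$ and let $\mm$ be the maximal ideal of the local ring $W_\pp$. By Krull's intersection theorem it is enough to show that $z\in\mm^n$ for each $n$. Choose $e\in\Nil A$ with annihilator $\pp$. Since $e\in\pp$, we have $e^2=0$.

Fix $n$. There are a $\tau$-map $\Spec A'\to\Spec A$ and a prime $\qq$ over $\pp$ such that, with $W'=W\otimes_AA'$, the restriction of $f$ is a composite of pseudo-constants
\[\Spec W'=X_n\to X_{n-1}\to\dots\to X_0=X.\]
The zero section induces local sections $u_i:\Spec A'\to X_i$. They give augmentations
\[B_i=\calO(X_i)\otimes_RA'=A'\oplus J_i\]
which are preserved by the induced maps $\rho_i:B_{i-1}\to B_i$.

Since $e^2=0$, every $A'$-linear map $\lambda:J_i/J_i^2\to A'e$ defines an algebra map $B_i\to A'$, by $a+y\mapsto a+\lambda(y)$. The corresponding local section of $X_i$ agrees with $u_i$ on the reduced subscheme. So $\lambda$ kills $\rho_i(J_{i-1})$, by Lemma~\ref{LemPseudo}. As $A\to A'$ is \'etale, $A'e\cong A'/\pp A'$, and the localization of this module at $\qq$ is the residue field $\kappa(\qq)$. The module $J_i/J_i^2$ is finitely presented, so $\Hom(J_i/J_i^2,-)$ commutes with localization. Therefore $\rho_i(J_{i-1})$ vanishes in $(J_i/J_i^2)\otimes\kappa(\qq)$. In other words, after tensoring with $A'_\qq$,
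\[\rho_i(J_{i-1})\subseteq\nn_iJ_i,\qquad\text{where }\nn_i=\qq B_i+J_i.\]
Since $\rho_i(\nn_{i-1})\subseteq\nn_i$, the composite of the $\rho_i$ carries $J_0$ into $(\nn_n)^n$.

Now apply the multiplication $B_n\to W'$. The element $x-u_0^*x$ of $J_0$ is sent to $z$, and $\nn_n$ is sent into the maximal ideal of $W'_\qq$, which is $\mm W'_\qq$. So $z\in\mm^nW'_\qq$. As $W_\pp\to W'_\qq$ is faithfully flat, $z\in\mm^n$.
\end{proof}

\begin{theorem}[Level~$\epsilon$ over a Noetherian ring]\label{ThmNoetherian}
Let $R$ be Noetherian. A Weil bundle $\Spec(A\oplus J)$ is little if and only if
\begin{equation}\label{EqLittle}
J_\pp=0\quad\text{for every }\pp\in\Ass_A(\Nil A).
\end{equation}
The topos of $\tau$-sheaves on these Weil bundles is relative level~$\epsilon$, and it is level~$\epsilon$ if $R$ is also Jacobson.
\end{theorem}
\begin{proof}
A little Weil bundle satisfies \eqref{EqLittle}, by Lemma~\ref{LemKrull} applied to its identity. For the converse, recall that $\Ass\Hom_A(M,N)=\Supp M\cap\Ass N$ for finitely generated modules over a Noetherian ring \cite[IV.1.4]{Bourbaki}. So \eqref{EqLittle} implies that $\Hom_A(J,\Nil A)=0$. A local section is an $A$-algebra map $A\oplus J\to A'$ with $A'$ \'etale over $A$, and it sends $J$ into $\Nil A'=\Nil A\otimes_AA'$. By flatness,
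\[\Hom_A(J,\Nil A')=\Hom_A(J,\Nil A)\otimes_AA'=0,\]
so the local section factors through the zero section.

By Theorem~\ref{ThmGeneral}, it remains to show that every $f:\Spec(A\oplus J)\to X$ in $K_\infty$ factors through a little Weil bundle. Let $x_1,\dots,x_r$ generate the $R$-algebra $\calO(X)$ and let $z_i$ be the component of $f^*x_i$ in $J$. Then $f$ factors through the spectrum of the subalgebra $A[z_1,\dots,z_r]$ of $A\oplus J$. This is a Weil bundle, and it satisfies \eqref{EqLittle} by Lemma~\ref{LemKrull}.
\end{proof}

For example, over $\mathbb{C}[x]/(x^2)$ level~$\epsilon$ is level~$0$. Over $\mathbb{C}[x,y]/(xy,y^2)$, a line with an embedded point, it is determined by the Weil bundles that are trivial over a neighbourhood of that point.

\begin{remark}\label{RemExotic}
For general rings, the maps in Theorem~\ref{ThmGeneral} cannot be replaced by little objects. Let $k$ be a field. Let $R$ have as a $k$-basis the element $1$ and the monomials $t^\alpha u^n$, with $\alpha\in\mathbb{Q}\cap(0,1)$ and $n\geq0$. Multiplication adds exponents, and monomials with $\alpha\geq1$ are zero. Then $S$ has just one point, so $R$ is Jacobson, and $\calS=\Set$ for the Zariski topology.

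Here all little Weil bundles are trivial. Indeed, consider $\Spec(R\oplus J)$ with $J\neq0$. The entries of a minimal presentation of $J/J^2$ lie in some non-zero nilpotent ideal. A non-zero element $e$ of the last non-zero power of that ideal has square zero and gives a non-zero map $J/J^2\to Re$, hence a second section.

On the other hand, let $T_\alpha=\Spec R[x]/(x^2,t^\alpha ux)$. For $\alpha<\gamma<1$ and any $\beta$, the assignment $x\mapsto t^\gamma x$ defines a map $T_\alpha\to T_\beta$, because $t^{\beta+\gamma}u\in t^\alpha uR$. It is a pseudo-constant, because $t^\alpha ur=0$ implies $t^\gamma r=0$ for $r\in R$. These maps form a divisible class: write $\gamma=\gamma_1+\gamma_2$ with $\alpha<\gamma_1<\gamma$, and factor through $T_\delta$ with $0<\delta<\gamma_2$. They are not constants, even locally, because $T_\alpha$ has one point and $t^\gamma\notin t^\alpha uR$. So level~$\epsilon$ is strictly above level~$0$.
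\end{remark}

\section{When level~$\epsilon$ is the largest subquality}
\label{SecLargest}

Say that the {\em weak Nullstellensatz} holds if $p_*Y\neq0$ for every non-empty $Y$ in $\calD$.

\begin{lemma}\label{LemNull}
For Noetherian $R$, the weak Nullstellensatz holds if and only if $R$ is a finite product of fields that are algebraically closed (in the Zariski case) or perfect (in the \'etale case).
\end{lemma}
\begin{proof}
Let $\mm$ be a maximal ideal. A non-empty local section of $\Spec(R/\mm)$ gives a faithfully flat $R_\mm$-algebra killed by $\mm$, so $R_\mm$ is a field. Hence the condition forces $R$ to be a finite product of fields. Over a field $k$, every non-empty object of $\calD$ has a point with values in a finite extension. So the condition says that every finite extension of $k$ is trivial or, in the \'etale case, separable.
\end{proof}

When the condition fails, a cone over a scheme without local sections produces a subquality that escapes from the Weil level.

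\begin{proposition}\label{PropCone}
If $\Nil R$ is a nilpotent ideal and the weak Nullstellensatz fails, then $p$ has a subquality that is not below $\Weil$.
\end{proposition}
\begin{proof}
Choose $N\geq1$ with $(\Nil R)^N=0$. Then $(\Nil A)^N=0$ for every \'etale $R$-algebra $A$. Let $Y=\Spec R[y_1,\dots,y_n]/(g_1,\dots,g_m)$ be non-empty with $p_*Y=0$. Choose $d\geq1$ larger than the degrees of the $g_i$, and consider the cone
\[C=\Spec R[t,z_1,\dots,z_n]/\bigl(t^dg_i(z/t)\mid 1\leq i\leq m\bigr).\]
Let $o:S\to C$ be its vertex and let $\omega:C\to S\to C$ be the corresponding constant. The equations are homogeneous, so
\[\theta(t,z)=(t^{N+1},t^Nz)\]
defines an endomorphism of $C$ with $\theta o=o$. The open subscheme where $t$ is invertible maps to $Y$. So $t$ is nilpotent on every local section of $C$, and therefore $p_*\theta=p_*\omega$.

Let $y$ be a point of $Y$ with values in an algebraically closed field $k$. Let $s$ be the induced geometric point of $S$ and let $c=o(s)$. For $F$ in $\calE$, write $F_s$ and $F_c$ for the stalks of the restrictions of $F$ to the petit toposes of $S$ and $C$. The functor
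\[\xi^*F=\colim\bigl(F_c\xrightarrow{\theta^*}F_c\xrightarrow{\theta^*}\cdots\bigr)\]
preserves colimits and finite limits, so it defines a point $\xi$ of $\calE$. Restriction along $o$ induces a natural map $\xi^*F\to F_s$. We claim that it is bijective for $F=p^*A$ and for $F=p^!A$.

In the first case $o^*:F_c\to F_s$ is already bijective. In the second it is enough to show that $\theta^*=\omega^*$ on $F_c$, because $\omega^*$ is an idempotent that splits through $F_s$. Given a $\tau$-neighbourhood $C'$ of $c$, there is another one $C''$ on which $\theta$ and $\omega$ lift to pointed maps $\theta',\omega':C''\to C'$. Let $E\subseteq C''$ be the pullback of the equalizer of $\theta$ and $\omega$. By (E1) we may shrink $C''$ so that $\theta'=\omega'$ on $E$. All local sections of $C''$ factor through $E$, so $p_*\theta'=p_*\omega'$. Hence $\theta'$ and $\omega'$ act in the same way on $p^!A$, and the claim follows.

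Since $\phi_A$ is bijective on stalks at $s$, the claim shows that $\xi^*$ inverts $\phi$. So the join of the centre with the image of $\xi$ is a subquality.

Suppose that this subquality is below $\Weil$. Then $\xi^*$ inverts $I_\Weil\mathbb{A}^1\to\mathbb{A}^1$. Applying this to the germ of $t$, we find $M\geq1$ and a $\tau$-neighbourhood $C'$ of $c$ such that $t^M:C'\to\mathbb{A}^1$ factors through a Weil bundle. Weil bundles are quasi-finite over $S$, so $t^M$ takes only finitely many values on the $k$-points of $C'$ over $s$. But $C'\to C$ is \'etale and its open image contains $c$. So all but finitely many of the points $(a,ay)$ of $C$, with $a\in k$, lift to $C'$. The values $a^M$ are infinite in number, a contradiction.
\end{proof}

\begin{theorem}[Level~$\epsilon$ and the largest subquality]\label{ThmLargest}
Let $R$ be reduced or Noetherian. Then relative level~$\epsilon$ is the largest subquality of $p$ if and only if the weak Nullstellensatz holds. For Noetherian $R$ this happens exactly when $R$ is a finite product of algebraically closed fields (in the Zariski case) or of perfect fields (in the \'etale case). If $R$ is moreover Jacobson and the weak Nullstellensatz fails, then the largest subquality is not essential.
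\end{theorem}
\begin{proof}
If the weak Nullstellensatz holds, then the open subscheme in Lemma~\ref{LemObstruction} is empty, so every pseudo-constant factors through a Weil bundle. By Lemmas~\ref{LemP} and~\ref{LemPseudo}, every subquality is below $\Weil$. The ring $R$ is reduced, by hypothesis or by Lemma~\ref{LemNull}, so $\Weil$ is relative level~$\epsilon$ by Theorem~\ref{ThmReduced}.

If it fails, then the largest subquality is not below $\Weil$, by Proposition~\ref{PropCone}. By Proposition~\ref{PropBelow} it is not a level over $\calS$, and it is not a level at all if $R$ is Jacobson. The statement about Noetherian rings is Lemma~\ref{LemNull}.
\end{proof}

Thus, in the Zariski toposes of $\mathbb{R}$, $\mathbb{Q}$, $\mathbb{F}_q$ and $\mathbb{Z}$, the Weil topos is the largest essential subquality but not the largest subquality. The word `essential' in Lawvere's suggestion cannot be omitted.

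For rings that are not Jacobson we have calculated only the relative level. The absolute one exists by Theorem~\ref{ThmExists} and may be strictly larger by Remark~\ref{RemDVR}. We do not have a general description of it.

\begin{thebibliography}{99}

\bibitem{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier. {\em Th\'eorie des topos et cohomologie \'etale des sch\'emas} (SGA~4). Lecture Notes in Math. 269, 270, 305. Springer, 1972--73.

\bibitem{Bourbaki} N.~Bourbaki. {\em Commutative Algebra, Chapters 1--7}. Springer, 1989.

\bibitem{HKM} R.~Hora, Y.~Kamio and Y.~Maehara. Lawvere's fourth open problem: Levels in the topos of symmetric simplicial sets. arXiv:2503.03439, 2025.

\bibitem{elephant} P.~T.~Johnstone. {\em Sketches of an Elephant: A Topos Theory Compendium}. Oxford University Press, 2002.

\bibitem{JM} P.~T.~Johnstone and I.~Moerdijk. Local maps of toposes. {\em Proc. London Math. Soc.} (3) 58 (1989), 281--305.

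\bibitem{KL} G.~M.~Kelly and F.~W.~Lawvere. On the complete lattice of essential localizations. {\em Bull. Soc. Math. Belg. S\'er. A} 41 (1989), 289--319.

\bibitem{KRRZ} C.~Kennett, E.~Riehl, M.~Roy and M.~Zaks. Levels in the toposes of simplicial sets and cubical sets. {\em J. Pure Appl. Algebra} 215 (2011), 949--961.

\bibitem{Lawvere91} F.~W.~Lawvere. Some thoughts on the future of category theory. In {\em Category Theory (Como, 1990)}, Lecture Notes in Math. 1488, 1--13. Springer, 1991.

\bibitem{Lawvere07} F.~W.~Lawvere. Axiomatic cohesion. {\em Theory Appl. Categ.} 19 (2007), 41--49.

\bibitem{MM} F.~Marmolejo and M.~Menni. Level~$\epsilon$. {\em Cah. Topol. G\'eom. Diff\'er. Cat\'eg.} 60 (2019). arXiv:1909.12757.

\bibitem{MM21} F.~Marmolejo and M.~Menni. The canonical intensive quality of a cohesive topos. {\em Theory Appl. Categ.} 36 (2021), 250--279.

\bibitem{Stacks} The Stacks Project Authors. {\em The Stacks Project}, chapter `\'Etale Morphisms of Schemes'.

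\end{thebibliography}

\end{document}
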